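# A Sharp Threshold for the Synchronization of Periodic Routing Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Routers that send periodic updates tend to fall into step, and protocols add random jitter to their timers to prevent this. In 1993, Floyd and Jacobson observed that their Periodic Messages model passes abruptly from a synchronized to an unsynchronized phase as the jitter grows. Their evidence was simulation and an approximating Markov chain. For the model itself, almost-sure synchronization was recently proved for two routers with small jitter. We prove the phase transition and locate it. For $N$ routers with period $T_p$ and processing time $T_c$, in a light-load limit, the critical jitter is
$$T^*=\frac{NT_c}{\sqrt{8\ln (T_p/NT_c)}}.$$
Below it, one cluster holds almost all routers almost all of the time. Above it, clusters have polylogarithmic size almost all of the time. We also determine the exponential rates of the times needed to gain and to lose synchronization. The proofs concern the exact continuous-time model and use no mean-field approximation.

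## 1 Introduction

How much randomness does a network need to keep its periodic processes apart? Floyd and Jacobson [1] raised this question after tracing periodic packet losses to routers that sent their updates at the same moment. Their Periodic Messages model shows how a weak coupling produces this effect. They found that the transition is abrupt: a small change in the jitter, or in the number of routers, changes the long-run behaviour of the whole network. Their analysis replaces the model by a birth–death chain for the size of the largest cluster, under simplifying assumptions on the spacing of clusters.

Labbadi, Majumdar, Sathiyanarayana and Soudjani [2] recently gave sound and complete proof rules for almost-sure reachability and expected reaching time in discrete-event systems. Their largest case study proves that the Periodic Messages model synchronizes almost surely when there are two routers and the jitter satisfies $T_r<T_c/2$. They do not treat more routers or larger jitter. The transition does not appear in their case, because such a small jitter can never separate two synchronized routers.

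We show that almost-sure synchronization holds for every number of routers and every positive jitter. Reachability alone therefore cannot tell a designer whether the jitter is large enough. What matters is how long synchronization takes to arise and how long it lasts. Near the transition both times are exponentially large in $N$, which also puts them beyond direct simulation. We compute both exponents, and they cross at $T^*$.

Our contributions are the following.

1. **Almost-sure synchronization.** For all $N$ and all positive jitter, all routers synchronize almost surely, after a time with an exponential tail (Theorem 1).
2. **The two time scales.** At jitter $\theta T^*$, synchronization takes time $e^{(\theta+o(1))\Gamma}$ and lasts for time $e^{(1/\theta+o(1))\Gamma}$, where $\Gamma=N\sqrt{\ln(T_p/NT_c)/2}$.
3. **The phase transition.** The long-run behaviour switches from synchronized to unsynchronized at $\theta=1$. The jitter a network needs thus grows almost linearly with the number of routers.

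The last two results form Theorem 2.

## 2 Reasoning about Jitter

We first explain the threshold informally. Measure time in units of $T_c$, and let $w=2T_r$ be the length of the interval from which a timer is drawn.

**Clusters that sustain themselves.** Suppose that $k$ routers set their timers together. One period later they create $k$ units of work within an interval of length $w$. If $k<w$, the work is served about as fast as it arrives and the cluster disperses. If $k>w$, the cluster holds together. It then has a longer period than a lone router, so it drifts through the other routers and absorbs them.

**The cost of synchronizing.** An unsynchronized network must first bring about $w$ routers into one interval of length $w$. For independent timers, this has probability about $\binom Nw(w/T_p)^w\approx e^{-w\Lambda}$, where $\Lambda=\ln(T_p/N)$.

**The cost of desynchronizing.** A cluster of size $k\gg w$ loses $j$ members only if the others leave the first $j$ time units of their interval empty. This has probability about $e^{-jk/w}$. Losing everybody has probability about $\exp(-\int_0^N (k/w)\,dk)=e^{-N^2/2w}$.

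The two exponents agree when $w=N/\sqrt{2\Lambda}$, that is, when $T_r=T^*$. The work lies in proving that these two routes exist and that there is no cheaper one.

## 3 The Periodic Messages Model

### 3.1 Timers and Clusters

There are $N$ routers, and each hears all the others without delay. When its timer expires, a router sends a message. Every message costs every router $T_c$ units of processing time. A router whose timer has expired sets it again once it has no work left, to a uniform value in $[T_p-T_r,T_p+T_r]$. This is the model of [1] without triggered updates. For $N=2$ it is the system of [2, §5.3].

All routers carry the same workload, so one queue describes them all. System 1 gives the model in the style of [2].

```
proc Expire(i) =                     proc Finish() =
  members := members ∪ {i};            work := work - 1;
  work := work + 1;                    if work > 0 then post(Finish, dirac(Tc))
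  if work = 1 then                     else
    post(Finish, dirac(Tc))              for i in members:
                                           post(Expire, i, unif(Tp-Tr, Tp+Tr));
                                         members := ∅
```
*System 1. The Periodic Messages model with $N$ routers.*

From now on $T_c=1$, $a=T_p-T_r>0$ and $w=2T_r$. A *cluster* is the set of routers whose timers expire in one busy period of the queue. A cluster of size $k$ that starts at time $s$ *ends* at $e=s+k$, and all its members *reset* then. Each member draws an independent *jitter* $U$, uniform on $[0,w]$, and next expires at $e+a+U$. We call $[e+a,e+a+w]$ the *range* of this timer. A cluster is *full* if it has $N$ members.

### 3.2 The Markov Process

The pending timers and the current busy period form the state of a Markov process. Let $\mathcal F_t$ be generated by the initial state and the jitters drawn before time $t$. A timer runs for at least $a$ time units, so $\mathcal F_t$ determines all resets before $t+a$. We call this property *look-ahead*.

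Let $K(t)$ be the size of the largest cluster ending in $[t-4T_p,t]$. We study two times.

- $\tau_{\rm sync}$ is the first time a full cluster ends, when the initial timers are independent and uniform on $[0,T_p]$.
- $\tau_{\rm desync}$ is the first $t\ge 4T_p$ with $K(t)\le(\ln N)^2$, when a full cluster ends at time $0$.

The *long-run fraction* of time for which $K\in A$ means $\limsup_{t\to\infty}t^{-1}\int_0^t\mathbb P(K(s)\in A)\,ds$. Our bounds on it hold for every initial state.

## 4 Almost-Sure Synchronization and the Critical Jitter

### 4.1 Almost-Sure Synchronization

**Theorem 1.** *Let $N\ge2$ and $0<T_r<T_p$. There are $t_0<\infty$ and $p>0$ such that, from every state, a full cluster ends within time $t_0$ with probability at least $p$.*

*Proof.* Put $\delta=\min(1,w)/3$. Restrict every jitter to $[0,\delta]$ or to $[2\delta,3\delta]$, with the same choice for all members of a cluster. The members then expire less than one time unit apart, so clusters can merge but cannot split. Once every router has reset, the routers are partitioned into groups by their latest cluster.

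Give $[2\delta,3\delta]$ to a largest group, of size $k$, and $[0,\delta]$ to the others. Choose again after each merge. Suppose no merge occurs, and take a second group, of size $k'\le k$. Let $d_n$ be the start of its $n$th busy period minus that of the first group, numbered so that $0<d_0\le a+w+N$.

Each round lowers $d_n$ by at least $\delta$ and at most $k-k'+3\delta\le k$. The busy periods are disjoint, so $d_n\ge0$ implies $d_n\ge k$. By induction $d_n\ge k$ for all $n$, which is impossible after $d_0/\delta$ rounds.

Each merge therefore takes bounded time, and $N-1$ merges suffice. Boundedly many jitters are drawn meanwhile, and each obeys its restriction with probability $\delta/w$. ∎

### 4.2 The Phase Transition

**Theorem 2.** *Let $N\to\infty$, with $\Lambda=\ln(T_p/N)\to\infty$ and $T_p\le N^{8/7}$. Put $T^*=N/\sqrt{8\Lambda}$ and $\Gamma=N\sqrt{\Lambda/2}$, and fix $\theta,\delta>0$.*

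1. *If $T_r=\theta T^*$, then in probability*
$$\frac{\ln\tau_{\rm sync}}{\Gamma}\to\theta,\qquad \frac{\ln\tau_{\rm desync}}{\Gamma}\to\frac1\theta .$$
*The same limits hold with each time replaced by its expectation.*
2. *If $T_r=\theta T^*$ and $\theta<1$, the long-run fraction of time with $K<(1-\delta)N$ is at most $e^{-c\Gamma}$ for large $N$, where $c=c(\theta,\delta)>0$.*
3. *If $(1+\delta)T^*\le T_r<T_p/3$, the long-run fraction of time with $K>(\ln N)^2$ tends to $0$.*

*Proof Discussion.* Appendix A contains the complete proof. It bounds each of the two times from both sides.

For the lower bound on $\tau_{\rm sync}$, we show that routers stay close to independent random walks until an interval of length $w$ holds nearly $w$ resets. This comparison remains valid on events of probability $e^{-\Theta(\Gamma)}$.

For the upper bounds we steer the jitters and pay for the change of measure. One strategy creates a cluster of critical size. A second grows any such cluster into a full one at negligible cost, whatever the other routers are doing. A third takes a full cluster apart.

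The lower bound on $\tau_{\rm desync}$ has an obstacle that Section 2 hides. Clusters of equal size have equal periods, so states with $m$ clusters of size $N/m$ have no macroscopic drift back to synchronization. We prove that the largest cluster can linger only near the sizes $N/m$. Everywhere else, shrinking it costs the full rate $k/w$ per router. ∎

**Remark.** The theorem also describes a small fixed load $\rho=N/T_p$. Given any error tolerance, its limits hold within that tolerance for each sufficiently small $\rho$ and all large $N$. Otherwise, counterexamples with $\rho_j\to0$ and $N_j\ge\rho_j^{-7}$ would contradict it.

Theorem 2 does not cover $T_r=o(T^*)$, periods above $N^{8/7}$, or the long-run behaviour at $\theta=1$. It is asymptotic, and makes no numerical prediction for small networks.

## 5 Related Work

**Periodic routing messages.** The model and the discovery of the transition are due to Floyd and Jacobson [1]. So is the observation that larger clusters have longer periods and absorb smaller ones. The only earlier proof for the exact model that we know of is the two-router result of [2].

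**Certificates for stochastic systems.** Complete supermartingale rules are known for termination [3], for discrete-event systems [2], and for $\omega$-regular properties of countable chains [4]. Completeness says that a certificate exists, but it does not say how large the certified time is. Theorem 2 gives its exponential order for this model.

**Coupled oscillators.** Mirollo and Strogatz [5] proved synchronization for deterministic pulse-coupled oscillators. DeVille and Peskin [6] studied switching between synchrony and asynchrony in a stochastic neural network. Gainer et al. [7] applied probabilistic model checking to finite oscillator models. In these models an oscillator advances the phases of the others. Here routers delay each other through a queue.

**Metastability.** Bistability is familiar in communication networks [8] and in failures of distributed services [9]. Comparing the costs of escape from two phases is the method of Freidlin and Wentzell [10], although we do not use their theorems. Our other standard tools are Chernoff bounds, Doob's transform, the count of parking functions [11], and the local limit theorem [12].

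## 6 Conclusion

The Periodic Messages model always synchronizes eventually, but in the light-load limit its long-run behaviour has a sharp threshold. We have found the threshold and the lifetimes of both phases. Determining the threshold at loads that are not small remains open, as does mechanizing these proofs.

## A Proof of Theorem 2

### A.1 Conventions and Tools

Put $x=N/w$ and $R=a/w$. Until §A.6 we assume $1/2\le x=O(\sqrt\Lambda)$. This holds when $T_r=\theta T^*$, and in that case
$$w\Lambda=\theta\Gamma,\qquad N^2/2w=\Gamma/\theta .$$
We have $\ln R=\Lambda+O(\ln\Lambda)$, $R\le N^{1/7+o(1)}$, $w=N^{1-o(1)}$ and $N\ln\Lambda=o(w\Lambda)$. Every power of $\Lambda$ is $o(\sqrt R)$. Consecutive resets of a router are more than $a$ and at most $a+w+N=(1+o(1))a$ apart.

Throughout, $N$ is large, and "w.h.p." means with probability $1-o(1)$. A bound *from any state* holds conditionally on any past.

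A *window* is a closed interval of length $w$. Put $\eta_0=R^{-2}(\ln N)^{-3}$. A *dense window begins at $e$* if $e$ is a reset time and $[e,e+w]$ contains more than $(1-\eta_0)w$ resets, a cluster of size $k$ counting as $k$ resets. By look-ahead, this is known before the jitters at $e$ are drawn.

Divide time into *blocks* of length $H=2\lceil R^2\rceil a$. A block is *$\varepsilon$-quiet* if every window ending in it contains at most $(1-\varepsilon)w$ resets. It is *calm* if it is $\frac14$-quiet and every cluster ending in it has size at most $(\ln N)^2$.

**Strategies.** A *strategy of cost $c$* is a law $\mathbb Q$ for the jitters with $d\mathbb Q/d\mathbb P\le e^c$. Then $\mathbb P(A)\ge e^{-c}\mathbb Q(A)$ for every event $A$. When we analyse a strategy, probabilities refer to $\mathbb Q$.

Most of our strategies repeatedly condition jitters that are about to be drawn on an event chosen from the past. The costs of these steps add. Look-ahead lets us treat all the resets of a window together.

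**Lemma 1 (Chaining).** *Suppose $k$ timers about to be drawn have ranges containing $[\sigma,\sigma+L]$, where $1\le L\le k$. At cost $k\ln(w/L)+3\ln N$ we can make them expire in $[\sigma,\sigma+L]$, within one busy period that covers $[\sigma+\frac12,\sigma+k]$.*

*Proof.* Put one expiry in $[\sigma,\sigma+\frac12]$. Put the other $k-1$ in $[\sigma,\sigma+L]$, with the $i$th smallest at most $\sigma+i$. Given that they lie in this interval, the order condition is least likely when $L=k$. There are $k^{k-2}$ parking functions of length $k-1$ [11], so its probability is at least $k^{k-2}/k^{k-1}=1/k$. The whole event has probability at least $(L/w)^k/(2N^2)$.

On this event the $(i+1)$th expiry occurs by $\sigma+i$, while the first $i$ keep the server busy beyond $\sigma+i$. Other expiries can only extend the busy period. ∎

**Holding.** To *hold* a cluster of size $k$ ending at $e$, chain it with $\sigma=e+a$ and $L=\min(k,w)$. This costs at most $(w-k)^++3\ln N$. Its members next reset together at a time $e'$ with
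$$e+a+k\le e'\le e+a+k'+\tfrac12,$$
where $k'$ is the size of their new cluster. A router that resets after $e$ does so at $e+1$ or later, so it expires after this new cluster has started. Thus nobody overtakes a held cluster:
$$\text{no router resets twice in }[e,e').\tag{1}$$

**Gathering.** Take $k$ resets in $[e,e+w]$, one of them at $e$, and put $t^*=e+a+w$. At cost $O(w+k)$ we can *gather* them into one cluster whose busy period covers $t^*$, as follows.

- Make one router that resets at $e$ expire in $[t^*-\frac12,t^*]$. The server is then busy on $[t^*,t^*+\frac12]$.
- Chain the $k_1$ others that reset by $e+w/2$, with $L=\min(k_1,w/2)$ and $\sigma=t^*-L$.
- Chain the remaining $k_2$, with $L=\min(k_2,w/2)$ and $\sigma=t^*$.

Empty sets are skipped. The two chains cover $t^*$ and $t^*+\frac12$ respectively, so all these routers lie in one cluster.

The next lemma controls the routers that we do not steer. Put $\ell(\eta)=\lceil200\eta^{-2}\ln N\rceil$.

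**Lemma 2 (Long clusters).** *Let $0<\eta<1$. Suppose some timers are marked, each before it is drawn. Suppose the conditional densities of the marked expiry times, given everything drawn earlier, always sum to at most $1-\eta$ at every point. Fix a time interval of length $N^2$. Let $Y$ be the total size of the clusters in it that contain only marked timers and have size at least $\ell(\eta)$. Then for $y>0$,*
$$\mathbb P(Y\ge y)\le N^{-2}e^{-\eta^2y/32}.$$

For uniform jitters, the hypothesis holds if every window contains at most $(1-\eta)w$ marked resets.

*Proof.* Let $Z$ count the marked expiries in a fixed set $A$. Reveal the jitters one at a time. The usual exponential supermartingale gives
$$\mathbb E e^{\gamma Z}\le\exp\big((e^\gamma-1)(1-\eta)|A|\big).$$
Consider a list of pairs of integers $(s_i,k_i)$ with $\ell(\eta)\le k_i\le N$. Put $k=\sum k_i$ and $A=\bigcup[s_i,s_i+k_i+1]$. Then $|A|\le(1+\eta/2)k$, and $\gamma=\eta/4$ gives $\mathbb P(Z\ge k)\le e^{-\eta^2k/16}$.

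If $Y\ge y$, the rounded starts and the sizes of the clusters form such a list with $Z\ge k\ge y$. There are at most $2N^3$ possible pairs. Summing over lists gives
$$\mathbb P(Y\ge y)\le e^{-\eta^2y/32}\sum_{m\ge1}\big(2N^3e^{-\eta^2\ell(\eta)/32}\big)^m\le N^{-2}e^{-\eta^2y/32}.\qquad∎$$

**Free points.** Choose an expiry $z_0$ of a router, and let $U_1,U_2,\dots$ be the jitters it draws afterwards. Its *free points* are $z_n=z_0+\sum_{j\le n}(a+U_j)$. Let $e_0,e_1,\dots$ be its resets after $z_0$. An expiry precedes its reset by at most the size of the cluster. So if the router's clusters up to $e_n$ contain only marked timers, then
$$0\le e_n-z_n\le(n+1)\ell(\eta)+Y.\tag{2}$$

When we start from an arbitrary state at time $0$, we let $z_0$ be the expiry that precedes the router's first reset at or after time $2a$. Then $z_0\in[a,4a]$, and the free trajectories are independent given $\mathcal F_{2a}$. The clusters in (2) then contain only timers drawn after time $0$.

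Up to time $O(H)$ we have $n=O(R^2)$. Moreover $R^2\ell(\eta_0)\le N^{6/7+o(1)}=o(w)$. Hence, for $\eta\ge\eta_0$ and $Y=0$, the right side of (2) is $o(w)$. *As long as all timers are marked, the resets in a window then have their free points in an interval of length $2w$.* This includes the window at which marking stops, since its timers were drawn earlier.

We use the following standard facts. A sum of $m$ independent jitters has a unimodal density bounded by $C/(w\sqrt m)$. For large $m$, this density is at least $c/(w\sqrt m)$ within distance $6w\sqrt m$ of its mean [12]. A sum of independent indicators with mean $\mu$ is at least $k$ with probability at most $(e\mu/k)^k$.

**Lemma 3 (Density of free points).** *For every interval $I$ and every $m\ge1$,*
$$\sum_{n\ge m}\mathbb P(z_n\in I\mid z_0)\le C|I|\Big(\frac1{w\sqrt m}+\frac1a\Big).$$
*If $z_0$ is uniform on $[0,T_p]$, then $\sum_{n\ge0}\mathbb P(z_n\in I)\le3|I|/a$.*

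*Proof.* A unimodal density $f$, summed over points at least $a$ apart, gives at most $2\max f+1/a$. Condition on the increments after $z_m$, apply this to the density of $z_m$, and integrate over $I$. For the second claim use $z_0$ in place of $z_m$. ∎

Call a family of free points *thin* if, uniformly over intervals of length $3w$, the expected number of its points in the interval is $o(w)$. A router contributes at most one point to such an interval, and different routers are independent. By a union bound, w.h.p. no interval of length $2w$ in the time range considered contains $w/10$ points of a thin family.

### A.2 Staying Unsynchronized

**Lemma 4.** *Fix $0<\varepsilon\le1/4$. From any state at the start of a block:*

1. *The probability that this block is $\varepsilon$-quiet and the next is not is at most $e^{-(1-\varepsilon-o(1))w\Lambda}$.*
2. *The probability that both are $\varepsilon$-quiet and a cluster larger than $(\ln N)^2$ ends in the second is at most $N^{-2}$.*

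*With independent uniform initial timers, the first block is $\varepsilon$-quiet w.h.p.*

*Proof.* Mark all timers until the first reset time $t$ at which $[t-w,t]$ contains more than $(1-\varepsilon)w$ resets. Lemma 2 applies with $\eta=\varepsilon$, and gives part 2.

For part 1, we have $Y\le32\varepsilon^{-2}w\Lambda$ except with probability $e^{-w\Lambda}$. If $t\in[H,2H)$, every reset in $[t-w,t]$ has index $n\ge R^2$. By (2), more than $(1-\varepsilon)w$ free points with $n\ge R^2$ then lie in an interval of length $O(w\Lambda)$.

It suffices to consider polynomially many fixed intervals of this order of length. By Lemma 3, each router has a point in a given one with probability $O(\Lambda/R)$. The event therefore has probability at most
$$N^{O(1)}\big(O(x\Lambda/R)\big)^{(1-\varepsilon)w}=e^{-(1-\varepsilon-o(1))w\Lambda}.$$

For the last claim, mark the initial timers, and mark later ones as long as no window contains more than $w/2$ resets. The densities sum to at most $1/2+N/T_p\le3/4$. Start the free points at the initial expiries. They are thin by Lemma 3, so w.h.p. marking does not stop before $H$. ∎

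**Lemma 5.** *From any state at the start of a block, w.h.p. either a dense window begins in this block or the next, or the next block is calm.*

*Proof.* Mark all timers until a dense window begins, and use $\eta=\eta_0$. Resets after $H/2$ have index at least $R^2/2$, and those free points are thin by Lemma 3. So w.h.p., unless a dense window begins, no window in $[H/2,2H]$ contains $w/10$ resets.

Apply Lemma 2 again with $\eta=1/2$, marking from $H/2$ for as long as this bound holds. It bounds the clusters of the second block by $\ell(1/2)\le(\ln N)^2$. ∎

### A.3 Becoming Synchronized

**Lemma 6 (Nucleation).** *Let $T_r=\theta T^*$. From any state, a dense window begins within time $2H$ with probability at least $e^{-(1+o(1))w\Lambda}$.*

*Proof.* Fix $\varepsilon>0$. Call an interval of length $\sqrt\Lambda\,w$ a *heap* if it starts at a reset and contains at least $(1+\varepsilon)w$ resets. We first produce a heap or a dense window. We then turn a heap into a dense window.

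*Step 1: producing a heap.* Put $n_1=\lceil R\rceil$, $n_2=n_1+\lceil R^2\rceil$, $M=\Lambda^{1/4}$ and $z^*=n_2T_p$. Define
$$\varphi(z)=e^{-|z-z^*|/(Mw)},\qquad h_n(z)=\mathbb E[\varphi(z_{n_2})\mid z_n=z].$$
We always have $|z_{n_1}-n_1T_p|\le5a$. The density bounds of §A.1 therefore give
$$h_{n_1}(z_{n_1})\ge cM/R,\qquad h_n\le CM/R\quad\text{for }n\le n_2-R^2/2.\tag{3}$$

Tag $\lceil(1+2\varepsilon)w\rceil$ routers, and reweight the law of each by $\varphi(z_{n_2})/h_{n_1}(z_{n_1})$. This weight has conditional mean $1$ and is at most $R/(cM)\le R$. We obtain a strategy of cost $(1+2\varepsilon+o(1))w\Lambda$, under which the free trajectories remain independent.

The strategy changes only the jitters $U_{n+1}$ of tagged routers with $n_1\le n<n_2$. Call these *tilted*. Since $\ln h_{n+1}$ is $(Mw)^{-1}$-Lipschitz, their conditional density satisfies
$$\frac{h_{n+1}(z_n+a+u)}{w\,h_n(z_n)}\le\frac{e^{1/M}}w\le\frac2w .$$

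The free points with $n\ge n_1/2$ are thin. For untagged routers, and for tagged ones with $n\le n_2-R^2/2$, (3) shows that the law of $z_n$ is at most a constant times its original law. By Lemma 3, these contribute $O(N/\sqrt R)=o(w)$ points to an interval of length $3w$. For larger $n$, each tagged router contributes $O(R/M)\cdot O(1/R)$, for a total of $O(w/M)=o(w)$.

Count tilted resets twice, and mark all timers until some window has count above $(1-\eta_0)w$. Lemma 2 applies with $\eta_0$. Suppose marking stops before $H$. If the offending window has no tilted reset, it is dense. Otherwise it has more than $w/3$ resets, all of index at least $n_1/2$, and thinness excludes this w.h.p.

Suppose marking continues until $H$. By (3), a tagged router has $|z_{n_2}-z^*|>\sqrt\Lambda\,w/3$ with probability $O(e^{-\sqrt\Lambda/(3M)})=o(1)$. By Markov's inequality and (2), the resets $e_{n_2}$ of the tagged routers w.h.p. give a heap.

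*Step 2: sweeping the heap.* Let a heap begin at $s_0$. By look-ahead, the first such time is a stopping time. Given $s_n$, gather all resets in $[s_n,s_n+w]$, and let $s_{n+1}$ be the end of the resulting cluster. Then $s_{n+1}\ge s_n+a+w$. Mark all other timers, and stop as soon as a dense window begins. Do this for $\nu=\lceil10\sqrt\Lambda\rceil$ rounds, at total cost $O(\nu w)=o(w\Lambda)$.

A router that resets after $s_n+w$ expires after $s_n+a+w$, so it next resets at $s_{n+1}$ or later. Consider a router of the heap that has no reset in any of the windows $[s_n,s_n+w]$, $n\le\nu$. By induction, its $\nu$th reset after the one in the heap is later than $s_0+\nu(a+w)$.

Its clusters contain only marked timers, because timers drawn before $s_0$ are served by time $s_1$. If $Y=0$, its $\nu$ jitters must therefore sum to at least
$$\nu w-\sqrt\Lambda\,w-\nu\ell(\eta_0)\ge0.8\,\nu w .$$
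This has probability $o(1)$. So w.h.p. all but $o(w)$ routers of the heap reset in $[s_\nu,s_\nu+w]$, and this window is dense. Since $\varepsilon$ was arbitrary, the lemma follows. ∎

**Lemma 7 (Growth).** *If a dense window begins at $s_0$, then, given the past, a full cluster ends by $s_0+N^2$ with probability at least $e^{-O(N)}$.*

*Proof.* Call a cluster *big* if its size exceeds $(1-\eta_0)w$, and *small* otherwise.

*Step 1: absorbing the small clusters.* Treat the resets from $s_0$ on in time order, by the following rule.

- Hold every big cluster.
- At an untreated small cluster ending at $e$, consider all untreated small clusters ending in $[e,e+w]$. If their total size exceeds $(1-\eta_0)w$, gather them. Otherwise mark the timers drawn at $e$.

Lemma 2 applies with $\eta_0$. A router that is held or gathered stays in big clusters from then on. The gathered sets are therefore disjoint, and cost $O(N)$ in total. Some big cluster ends by $s_0+2a$.

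Let $n=\lceil R\ln N\rceil$. Take a router of that cluster, and let $s_1<\dots<s_{n+1}$ be its first resets after $s_0+2a$. They are at least $a+0.9w$ apart. With probability $1-O(1/N)$, we have $Y=0$, and no router's first $n$ marked jitters from $s_1$ on sum to more than $0.6nw$. The second statement is Hoeffding's inequality.

A router that stayed in small clusters until $s_{n+1}$ would share them only with marked timers. It would have $n+1$ resets in
$$[s_1,\ s_1+2a+n(a+0.7w)]\subset[s_1,s_{n+1}),$$
which contradicts (1). So by time $s_{n+1}$ the routers are partitioned into $m\le2x$ big *groups*. Held groups can merge but cannot split.

*Step 2: merging the groups.* While $m\ge2$, run the following phase. Let $g=\lceil w/R\rceil$, and let $B$ be a smallest group, of size $k$. Hold the other groups throughout. If $B$ has merged by its next reset $e$, the phase is over.

Otherwise, *shed* $g$ members of $B$ by chaining them with $\sigma=e+a$ and $L=g$. Chain the rest, called $B'$, with $\sigma=e+a+g+1$ and $L=\min(k-g,w-g-1)$. This costs $O(g\Lambda)$.

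In later rounds hold $B'$, and confine the jitters of the shed routers to $[0,w/4]$ until they join a held group. These two steps cost $O(g)$ per round. A shed router has period at most $a+w/4+g$, and a held group has period at least $a+0.9w$. By (1), all shed routers join a group within $O(R)$ rounds. Shedding and transport thus cost $O(w)$.

Finish the phase by following the rule of Step 1 for $\lceil R^2\ln N\rceil$ rounds. Only $B'$ can be small, so nothing is gathered. As in Step 1, all routers end in big groups with probability $1-O(1/N)$.

We claim that $m$ has decreased. This is clear if two groups merge during the phase, so suppose that none do. By (1), the groups keep their cyclic order, and the shed routers cannot overtake the group ahead of $B'$. They first reset at least $0.9w$ before $B'$ does and have the shorter period, so $B'$ never catches them.

When the rule takes over, $B'$ therefore has $k-g$ members and every other group has at least $k$. If $B'$ is big, its period is at most $a+k-g+\frac12$, against at least $a+k$ for another group. This contradicts (1) after $O(a/g)=O(R^2)$ rounds. So $B'$ is small, and the other groups absorb it. This proves the claim.

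There are at most $2x$ phases, and we abandon the strategy if one fails. Holding the big groups costs
$$O\big(x^2R^2\ln N\,(\eta_0w+\ln N)\big)=o(w),$$
because $x^2=O(\ln N)$. The total cost is $O(N)$, the strategy succeeds w.h.p., and it lasts $O(xR^2a\ln N)\le N^2$. ∎

### A.4 Becoming Unsynchronized

**Lemma 8 (Dissolution).** *After a full cluster ends, a calm block is completed within time $N^2$ with probability at least $\exp(-N^2/2w-o(w\Lambda))$.*

*Proof.* Let $j=\lfloor w\Lambda^{-3/4}\rfloor$. Suppose the main cluster has size $k>w/2$ and ends at $e$. Chain $j$ of its members with $\sigma=e+a$ and $L=j$. Chain the other $k-j$ with
$$(\sigma,L)=\begin{cases}(e+a+j+1,\ w-j-1)&\text{if }k\ge3w,\\ (e+a+3w/4,\ w/4)&\text{if }k<3w.\end{cases}$$
In the absence of other routers, these form two separate clusters. The second is the new main cluster. The first is *released* when it ends, which means that its jitters are never restricted again. Release the main cluster too once its size is at most $w/2$. There are $r=O(x\Lambda^{3/4})$ rounds.

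*Cost.* The rounds with $k\ge3w$ spend $(1+o(1))kj/w$ each on the main cluster, which sums to at most $N^2/2w+o(w\Lambda)$. The other $O(\Lambda^{3/4})$ rounds spend $O(w)$ each on it. The sets of size $j$ cost $O(N\ln\Lambda)$ in total. The whole cost is at most $N^2/2w+o(w\Lambda)$.

*The released routers.* Condition on the restricted jitters, and run the released routers as a system of their own, each entering at its planned release time. Take this time as $z_0=e_0$. Mark their timers as long as no window contains more than $3w/4$ of their resets, and use $\eta=1/4$.

The free points of the sets of size $j$ are thin. Indeed, release times are at least $a$ apart. Fix an interval of length $3w$, and consider the last such release before its right end. A set released $d$ rounds earlier can only contribute points of index at least $d/2$. By Lemma 3, the mean count is
$$O\Big(j+j\sum_{d=1}^r\big(d^{-1/2}+R^{-1}\big)\Big)=O\big(w\sqrt x\,\Lambda^{-3/8}+N/R\big)=o(w).$$
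The final main cluster adds at most $w/2$ points. So w.h.p. $Y=0$ and marking continues until $3H$ after the last release.

*The two systems do not meet.* Consecutive resets of the main cluster are between $a+1.2w$ and $a+w+N$ apart. Each set of size $j$ is released at least $1.1w$ before the main cluster of that round ends. Afterwards its routers have period at most $a+w+\ell(1/4)\le a+1.05w$. By induction, in each round their clusters end before the range of the restricted timers begins.

They also cannot reach the previous round's main cluster, since they gain at most $r(w+N)=o(a)$ on it in total. So the busy periods of the two systems are disjoint, and together they form the true process. Any block between $2a$ and $3H$ after the last release is calm. ∎

### A.5 Staying Synchronized

In this subsection $T_r=\theta T^*$, so $x\to\infty$. Put $\psi(u)=u-1-\ln u$, which is increasing for $u\ge1$.

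Let $C$ be a cluster of size $k\ge w$ ending at $e$. Its *successor* is the cluster containing the last of its members' next expiries. The successor ends at a time $e'$ with
$$e+a+k\le e'<e+2a,$$
because $k$ units of work arrive after $e+a$. A *leak* of $C$ is an expiry at or after $e+a$ that is served in a cluster before the successor. Each member of $C$ missing from the successor gives a leak. So does each router that resets twice in $[e,e')$.

**Lemma 9 (Leaks).** *Let $J(C)$ be the largest integer $j\in[0,w]$ such that at most $j$ of the jitters drawn by $C$ are below $j$. Then $C$ has at most $J(C)$ leaks. Given the past, $\mathbb P(J(C)=j)\le e^{-j\psi(k/w)}$.*

*Proof.* If there are $q\ge1$ leaks, the successor starts after $e+a+q$. Hence $q\le w$, and every member with jitter below $q$ is a leak. This shows $q\le J(C)$. The probability is at most $\mathbb P(\mathrm{Bin}(k,j/w)\le j)$, and the Chernoff bound gives the estimate. ∎

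Divide time into *slots* of length $2a$, and let $K_n$ be the size of the largest cluster ending in slot $n$.

**Lemma 10 (Descent).** *Fix disjoint closed intervals $[\alpha_i,\beta_i]\subset(0,1)$, $1\le i\le s$, none containing the reciprocal of an integer. Put $\alpha=\min\alpha_i$, and let $V=e^{o(\Gamma)}$. From any state, the probability that the next $V$ slots include one with $K_n=N$ and a later one with $K_n<\alpha N$ is at most*
$$\exp\Big(-\Big(\sum_i(\beta_i^2-\alpha_i^2)-o(1)\Big)\frac{N^2}{2w}\Big).$$

*Proof.* Call a cluster *large* if its size is at least $\alpha N/2$. Define its *damage* as $J(C)\psi(|C|/w)$. Fix $\varepsilon>0$. Since $\psi(\alpha x/2)\to\infty$, Lemma 9 shows that $e^{(1-\varepsilon)\,\mathrm{damage}}$ has conditional mean at most $2$. A slot has at most $4/\alpha$ large clusters. So for any fixed set of $W$ slots,
$$\mathbb P(\text{total damage in these slots}\ge y)\le2^{4W/\alpha}e^{-(1-\varepsilon)y}.\tag{4}$$
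The rest of the argument is deterministic, apart from a final union bound.

Let $J_n$ be the sum of $J(C)$ over the large clusters of slot $n$. A chain of successors enters the next slot within two steps. So if $K_n\ge3\alpha N/4$, then
$$K_{n+1}\ge K_n-\min(J_n,2w).\tag{5}$$

*Claim.* Put $W_1=\lceil2R\rceil$. Suppose $K_n,\dots,K_{n+W_1}$ all lie in one band $[\alpha_iN,\beta_iN]$. Let $\Sigma=J_n+\dots+J_{n+W_1-1}$. Then
$$K_{n+W_1}-K_n+3\Sigma\ge2w.\tag{6}$$

Suppose not, and write $k=K_n$. By (5), we have $\Sigma<w$, and every cluster in these slots has size below $k+3w$.

Follow a cluster of size $k$ in slot $n$ through $\nu=\lfloor R\rfloor+1$ successors, with ends $s_0<\dots<s_\nu$. Their sizes exceed $k-w$, so their ends are at least $a+k-w$ apart. Put $t=s_\nu+2a$, which precedes slot $n+W_1$. Call a cluster *heavy* if it ends in $[s_0,t]$ and has size at least $k-4w$.

A router in no heavy cluster has period at most $a+k-3w$ during this time. Since $2w\nu>2a$, it resets at least $\nu+1$ times in $[s_0,s_\nu)$. Two of these resets lie between the same consecutive ends, so the router gives a leak. Hence all but $w$ routers belong to a heavy cluster.

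Follow each heavy cluster through its successors to the last one that ends by $t$. Let $m$ be the number of distinct clusters so obtained. Their sizes lie in $[k-5w,k+3w]$. Fewer than $w$ members were lost on the way, so they cover all but $2w$ routers. A router in two of them is a leak of the earlier one, so their sizes sum to at most $N+w$. Therefore
$$m(k+3w)\ge N-2w,\qquad m(k-5w)\le N+w .$$
This gives $|k-N/m|\le6w$. But $w=o(N)$, and $[\alpha_i,\beta_i]$ has positive distance from the reciprocals of the integers. The claim is proved.

Now sum (6) over $\lceil7x/\alpha\rceil$ consecutive stretches of $W_1$ slots. If $K_n$ stays in one band throughout, the sum of the $J_n$ is at least $4N/\alpha$. Since $\psi(\alpha x/2)\ge\alpha x/4$, the damage is then at least $N^2/w$. Let $W=O(xR)$ exceed the total length of these stretches by $2$.

Consider a descent as in the lemma. For each $i$, let $n_i'$ be the first slot after the full one with $K_n<\alpha_iN$. Let $n_i$ be the last slot before $n_i'$ with $K_n\ge\beta_iN$. By (5), the ranges $[n_i,n_i']$ are disjoint.

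Follow the largest cluster of slot $n_i$ through its successors until its size falls below $\alpha_iN$. This happens by slot $n_i'$. Each step loses at most $J(C)$ members and $\psi$ is increasing, so the damage in $[n_i,n_i']$ is at least
$$D_i=\int_{\alpha_iN}^{\beta_iN}\psi(u/w)\,du=(1-o(1))(\beta_i^2-\alpha_i^2)\frac{N^2}{2w}.$$

If some $n_i'-n_i$ exceeds $W$, then $K_n$ stays in that band, and the slots $[n_i,n_i+W]$ carry damage at least $N^2/w\ge\sum_iD_i$. In either case, the slots $\bigcup_i[n_i,n_i+W]$ carry damage at least $\sum_iD_i$.

Apply (4) and sum over the at most $V^s$ choices of the $n_i$. Both $V^s$ and $2^{O(xR)}$ are $e^{o(\Gamma)}$, and $\varepsilon$ is arbitrary. ∎

### A.6 Completing the Proof

Combining Lemmas 6 and 7, and Lemmas 5, 7 and 8, gives two bounds from any state.

- **(S)** If $T_r=\theta T^*$, a full cluster ends within time $2N^2$ with probability at least $e^{-(\theta+o(1))\Gamma}$.
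- **(D)** A calm block is completed within time $3N^2$ with probability at least $e^{-N^2/2w-o(w\Lambda)}$.

We also need a bound on departures from synchronization. Let $T_r=\theta T^*$ and fix $\varepsilon>0$. Remove small neighbourhoods of $0$ and of the points $1/m$ from $[0,1]$. This leaves finitely many intervals as in Lemma 10, with $\sum_i(\beta_i^2-\alpha_i^2)>1-\varepsilon$. Call slot $n$ *full* if $K_n=N$, *low* if $K_n<\alpha N$, and *intermediate* otherwise.

Every intermediate slot contains the beginning of a dense window. Apply Lemma 7 once every $N^2$ slots. For a suitable $V=e^{O(N)}=e^{o(\Gamma)}$, this gives
$$\mathbb P(V\text{ given consecutive slots are all intermediate})\le e^{-N^2}.\tag{7}$$
A *fall* is a low slot whose last non-intermediate predecessor is full. By (7) and Lemma 10, every slot satisfies
$$\mathbb P(\text{the slot is a fall})\le e^{-(1-\varepsilon)\Gamma/\theta}.\tag{8}$$

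**Part 1.** Repeated use of (S) and (D) gives $\mathbb E\tau_{\rm sync}\le e^{(\theta+o(1))\Gamma}$ and $\mathbb E\tau_{\rm desync}\le e^{(1/\theta+o(1))\Gamma}$.

A full cluster can end only in a block that is not $\varepsilon$-quiet. Lemma 4 and a union bound give $\tau_{\rm sync}\ge e^{(1-2\varepsilon)\theta\Gamma}$ w.h.p. Starting from a full cluster, a fall occurs by time $\tau_{\rm desync}$. So (8) gives $\tau_{\rm desync}\ge e^{(1-2\varepsilon)\Gamma/\theta}$ w.h.p. Since $\varepsilon$ is arbitrary, these bounds and Markov's inequality give all the limits.

**A frequency bound.** Suppose some blocks, or slots, are given one of two types $A$ and $B$, known when they end. Suppose that from any state one of the next $m$ has type $B$ with probability at least $p$. Suppose also that each is a switch from $B$ to $A$ with probability at most $q$, ignoring those with no type. Then
$$\text{the long-run frequency of type }A\text{ is at most }mq/p.\tag{9}$$
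Indeed, each occurrence of $A$ is followed within $m$ steps by a switch to $B$ with probability at least $p$. Each such switch is counted at most $m$ times, and the two kinds of switch alternate.

**Part 2.** Let $\theta<1$ and choose $\varepsilon<1-\theta^2$. Apply (9) to low and full slots, using (S) and (8). Low slots have frequency at most
$$e^{(\theta-(1-\varepsilon)/\theta+o(1))\Gamma}\le e^{-c\Gamma}.$$
We may assume $\delta<1/2$. If $K_n<(1-\delta)N$, one of three things happens in the $V$ slots ending with slot $n$.

- One of them is low. This has frequency at most $Ve^{-c\Gamma}$.
- All are intermediate. This is bounded by (7).
- One is full. Lemma 10, with the single interval $[1-\delta,1-\delta/2]$, bounds this by $e^{-c'\Gamma}$.

Every interval of length $4T_p$ contains a slot, so part 2 follows.

**Part 3.** Suppose first that $w\le2N$. Since $T_r\ge(1+\delta)T^*$, the assumptions of §A.1 hold, and $N^2/2w\le w\Lambda/(1+\delta)^2$. Choose $0<\varepsilon\le1/4$ with $1-\varepsilon>(1+\delta)^{-2}$.

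Apply (9), taking the $\varepsilon$-quiet blocks as type $B$ and all others as type $A$. By (D) and Lemma 4(1), blocks that are not $\varepsilon$-quiet have frequency at most $e^{-cw\Lambda}$. By Lemma 4(2), blocks in which a cluster larger than $(\ln N)^2$ ends have frequency $o(1)$. This proves the claim in this case.

Finally, suppose $w>2N$. Since $T_r<T_p/3$, we have $w<a$, so every window contains at most $N<w/2$ resets. Mark all timers and apply Lemma 2 with $\eta=1/2$. For all large $t$, we get $K(t)\le\ell(1/2)\le(\ln N)^2$ with probability at least $1-N^{-2}$. This completes the proof of Theorem 2. ∎
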